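\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\al}{\alpha}
\newcommand{\Ir}{I_{\mathrm{ray}}}
\newcommand{\mr}{\mu_{\mathrm{ray}}}

\begin{document}
\title[Image formation by an arbitrary lens]{Wave optics and image formation by an arbitrary thin gravitational lens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compare the wave optical image in a telescope with the ray-traced image for a thin lens with an arbitrary mass distribution. For a Gaussian source of width $\sigma$, we prove that their integrated absolute difference is at most $M/(w\sigma^4)$ times the unlensed flux, where $M$ is the total mass and $w$ the frequency in Einstein units. The bound holds for every telescope and every source position, including caustics, and is optimal within a factor of six. We also obtain a lens equation which is exact at all frequencies, the high frequency image of a point source, and the wave correction to the mean image behind a random field of stars.
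\end{abstract}
\pacs{04.20.-q, 42.25.Fx, 98.62.Sb}
\vspace{2pc}
\noindent{\it wave optics; image formation; gravitational lens; ray tracing}

\maketitle

\section{Introduction}

Images produced by a gravitational lens are usually computed by following rays from the observer back to the source and blurring the result with the point spread function of the telescope~\cite{SEF}. What enters the telescope is a wave, described by a diffraction integral~\cite{SEF,ND}. The usual link between the two descriptions is the stationary phase approximation, which needs isolated, nondegenerate images. Real lenses contain stars and possibly much smaller objects. They can have very many images and a dense network of caustics, and the wavelength need not be small compared with the gravitational radius of every constituent. It is therefore natural to ask how wrong a ray-traced image can be when the small scale structure of the lens is unknown.

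Y.~Nambu~\cite{Nambu} placed a convex lens on the observer plane and showed that it converts the interference pattern into Airy patterns centred on the solutions of the lens equation. His derivation uses stationary phase and keeps the phase to first order across the aperture. It applies away from caustics, to apertures smaller than the Fresnel scale. The method was later applied to black holes~\cite{Kanai}. I.~Loutsenko~\cite{Loutsenko} and S.~G.~Turyshev and V.~T.~Toth~\cite{TT} obtained high frequency formulas for telescope images, also near caustics and for extended sources, when the lens is a point mass or has small multipole moments. Finite source effects on the magnification were studied for particular lenses in~\cite{MY}. Corrections to the stationary phase approximation are derived in~\cite{Takahashi,BCP}, and its resurgent structure in~\cite{FCP}. These expansions depend on high derivatives of the potential at each image. The Wigner function~\cite{Bastiaans,Arai} gives another route to rays, which works at caustics. P.-L.~Lions and T.~Paul~\cite{LP} proved its weak convergence for rough phases, without a rate. The corresponding linearization of phase differences is a standard approximation in interstellar scattering~\cite{JN}. To our knowledge, no error bound for the image has been given that is uniform over mass distributions.

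In this paper, we derive such a bound, equations (\ref{eq:local})--(\ref{eq:main}). It depends on the lens only through the total mass, and we show that its dependence on mass, frequency and source size cannot be improved. The same calculation gives a lens equation valid at finite frequency. We then return to the point source and circular aperture of~\cite{Nambu}, and finally consider a field of stars.

\section{Wave optics for a general mass distribution}

We use scalar monochromatic waves in the thin lens and small angle approximations~\cite{SEF}, with geometrized units. Let $r_L$ and $r_S$ be the distances to the lens and the source, $r_{LS}=r_S-r_L$, and let $\xi_0$ be the Einstein radius of a reference mass $M_0$. Positions $\xi$, $\eta$ and $\Delta$ on the lens, source and observer planes are two dimensional vectors. With the angular frequency $\omega$, we put
\begin{equation}
 x=\frac{\xi}{\xi_0},\quad y=\frac{r_L\eta}{r_S\xi_0},\quad
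 p=\frac{r_{LS}\Delta}{r_S\xi_0},\quad w=4M_0\omega .
\end{equation}
Masses are measured in units of $M_0$. Below, $*$ denotes convolution, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the $L^1$ and $L^2$ norms on the plane, and $G_\sigma(x)=e^{-x^2/2\sigma^2}/(2\pi\sigma^2)$.

The lens is any positive measure $m$ with bounded support and finite total mass $M$. It may contain point masses, line masses and continuous matter. The potential, the deflection and the lens map are
\begin{equation}
\fl\quad \psi(x)=\int dm(x')\ln|x-x'|,\qquad \al=\nabla\psi,\qquad L(x)=x-\al(x).
\end{equation}
The kernel $x/x^2$ is the sum of an integrable and a bounded function, and hence so is $\al$. Also $\al\to0$ at infinity. Up to a factor independent of $p$, the wave from a point source at $y$ is $\exp[iw(r_Lp^2/2r_{LS}-y\cdot p)]F(y+p)$, where
\begin{equation}
 \label{eq:F}
\fl\quad F(y)=\frac{w}{2\pi i}\int d^2x\,e^{iwT_y(x)},\qquad
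 T_y(x)=\frac12(x-y)^2-\psi(x).
\end{equation}
A ray from $y$ through $x$ reaches the observer plane at $p=\nabla T_y=L(x)-y$.

The integral (\ref{eq:F}) is the Fresnel transform of the bounded function $e^{-iw\psi}$. A smooth cutoff splits this function into a square integrable part and a smooth part with bounded derivatives. The transform of the first is square integrable. That of the second is bounded, as three integrations by parts in the region $|x-y|>1$ show. Hence $F\in L^2+L^\infty$.

We shall need the phase difference between two points $x\pm h$. Throughout the paper, $h$ and $q$ are related by $h=q/(2w)$. For almost every $x$,
\begin{eqnarray}
 &w[T_0(x+h)-T_0(x-h)]=q\cdot L(x)-w\,(g_h*m)(x), \label{eq:phase}\\
 &g_h(x)=\ln\frac{|x+h|}{|x-h|}-\frac{2h\cdot x}{x^2}. \label{eq:g}
\end{eqnarray}
A Taylor estimate of the last term in (\ref{eq:phase}) involves third derivatives of $\psi$, which are not integrable near a point mass. However, $g_h$ itself is integrable. Let $r=|x|/|h|$, $\rho=\min(r,1/r)$, and let $\phi$ be the angle between $x$ and $h$. The multipole expansion of the logarithm gives
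\[
 g_h=2\left(\rho-\frac1r\right)\cos\phi+2\sum_{j=3,5,\dots}\frac{\rho^j}{j}\cos j\phi .
\]
The first term vanishes for $r>1$, and its modulus has integral $16/3$ with respect to $r\,dr\,d\phi$. For the second term we use the Schwarz inequality and $\sum_{j=3,5,\dots}j^{-2}=\pi^2/8-1$. The angular integral of its modulus is then at most $\pi\sqrt{\pi^2-8}\,\rho^3<4.3\rho^3$. Since $\int_0^\infty\rho^3r\,dr=6/5$ and $16/3+4.3\times6/5<4\pi$, we obtain
\begin{equation}
 \label{eq:gbound}
 \|g_h\|_1\le4\pi h^2,\qquad \int_{|x|>R}d^2x\,|g_h|\le\frac{4\pi|h|^3}{R}.
\end{equation}
The second inequality follows from the bound $4.3r^{-3}$ if $R\ge|h|$, and from the first inequality otherwise. Thus the last term of (\ref{eq:phase}) has $L^1$ norm at most $\pi Mq^2/w$, however the mass is arranged.

\section{Image formation in wave optics}

\subsection{Image formation by a convex lens}

As in~\cite{Nambu}, the telescope is a thin convex lens of focal length $f$, with a detector at a distance $z_2$ behind it. Its pupil function $P(p)$ is any bounded complex function with $\|P\|_2=1$, so that apodization, aberrations and separated apertures are allowed. We describe a detector point $\Delta_I$ and the focus setting by
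\[
 \theta=-\frac{r_L\Delta_I}{z_2\xi_0},\qquad
 s=\frac{r_Lr_S}{r_{LS}}\left(\frac1{r_L}+\frac1{z_2}-\frac1f\right).
\]
The telescope is focused on the gravitational lens for $s=0$ and on the source for $s=1$. The latter is the choice of~\cite{Nambu}. Up to a phase and a constant factor, the amplitude on the detector is
\begin{equation}
 \label{eq:A}
\fl\quad A_y(\theta)=\frac{iw}{2\pi}\int d^2p\,P(p)F(y+p)
 \exp\left[iw\left(\frac{s-1}{2}p^2+(\theta-y)\cdot p\right)\right].
\end{equation}
By the Plancherel theorem the detected flux is
\begin{equation}
 \label{eq:flux}
 \int d^2\theta\,|A_y(\theta)|^2=\int d^2p\,|P(p)F(y+p)|^2,
\end{equation}
which equals one without the gravitational lens. We insert (\ref{eq:F}) into (\ref{eq:A}) and use $T_{y+p}=T_y-p\cdot(x-y)+p^2/2$. This gives the usual convolution formula of Fourier optics,
\begin{eqnarray}
 &A_y(\theta)=\frac{w}{2\pi}\int d^2x\,k(\theta-x)e^{iwT_y(x)}, \label{eq:conv}\\
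 &k(u)=\frac{w}{2\pi}\int d^2p\,P(p)e^{iw(sp^2/2+p\cdot u)},\qquad\|k\|_2=1.
\end{eqnarray}
The function $|k|^2$ is the point spread function for a point on the lens plane. As a function of $y$, (\ref{eq:conv}) is, up to a phase, the unitary Fourier transform of $k(\theta-x)e^{iwT_0(x)}$.\footnote{For smooth, rapidly decreasing $P$, (\ref{eq:A}) and (\ref{eq:conv}) converge absolutely and agree everywhere. Both are continuous maps from $P\in L^2$ to locally square integrable functions of $(y,\theta)$. They therefore agree almost everywhere for general $P$.} The Plancherel theorem and the shift rule then give
\begin{eqnarray}
\fl\quad \chi(\theta,q)&\equiv\int d^2y\,|A_y(\theta)|^2e^{iq\cdot y}
 =\int d^2x\,C_h(\theta-x)\,e^{iw[T_0(x+h)-T_0(x-h)]}, \label{eq:chi}\\
\fl\quad C_h(u)&=k(u-h)\overline{k(u+h)},\qquad \|C_h\|_1\le1 .
\end{eqnarray}
In particular $\chi(\theta,0)=1$. Thus $|A_y(\theta)|^2$ is a probability density in $y$, which tells how much each source point contributes to the image point $\theta$. Its normalization expresses the conservation of surface brightness.

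\subsection{Error of ray tracing}
\label{sec:error}

Let us consider an incoherent source of unit flux and brightness $S(y)=\int d^2q\,\tilde S(q)e^{iq\cdot y}$, with $\tilde S$ integrable. Its image is
\begin{equation}
 \label{eq:I}
 I(\theta)=\int d^2y\,S(y)|A_y(\theta)|^2=\int d^2q\,\tilde S(q)\chi(\theta,q).
\end{equation}
If $P$ is smooth and rapidly decreasing, $\|C_h\|_1$ decreases rapidly in $q$. By Fourier inversion, (\ref{eq:I}) then holds also for a point source at $y_0$, with $\tilde S=e^{-iq\cdot y_0}/4\pi^2$.

We introduce the Wigner function $W$ of the telescope by $C_h(u)=\int d^2p\,W(u,p)e^{-iq\cdot p}$. The ray-traced image is
\begin{eqnarray}
 \Ir(\theta)&=\int d^2x\int d^2p\,W(\theta-x,p)\,S(L(x)-p) \nonumber\\
 &=\int d^2q\,\tilde S(q)\int d^2x\,C_h(\theta-x)e^{iq\cdot L(x)}. \label{eq:Iray}
\end{eqnarray}
Here $S(L(x)-p)$ is the brightness found by tracing a ray from the pupil point $p$ through $x$ back to the source. The factor $W$ describes the instrument and does not depend on the gravitational lens.

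By (\ref{eq:phase}), the integrands of (\ref{eq:chi}) and (\ref{eq:Iray}) differ only by the factor $\exp(-iw\,g_h*m)$. Using $|e^{it}-1|\le|t|$, we find
\begin{equation}
 \label{eq:local}
\fl\quad |I(\theta)-\Ir(\theta)|\le(\mathcal{E}*m)(\theta),\qquad
 \mathcal{E}=w\int d^2q\,|\tilde S(q)|\;|C_h|*|g_h| .
\end{equation}
The error is therefore bounded at each point by the mass map, blurred with a kernel which is independent of the lens. Integration over $\theta$ with (\ref{eq:gbound}) gives
\begin{equation}
 \label{eq:general}
 \|I-\Ir\|_1\le\frac{\pi M}{w}\int d^2q\,q^2|\tilde S(q)|\,\|C_h\|_1 .
\end{equation}
For $S(y)=G_\sigma(y-y_0)$ we have $|\tilde S|=e^{-\sigma^2q^2/2}/4\pi^2$ and $\int d^2q\,q^2|\tilde S|=1/(\pi\sigma^4)$. Thus, \emph{for every mass distribution, pupil, focus, source position and frequency, the image of a Gaussian source satisfies}
\begin{equation}
 \label{eq:main}
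 \int d^2\theta\,|I(\theta)-\Ir(\theta)|\le\frac{M}{w\sigma^4}.
\end{equation}
This is our main result. The number of images and the distance to a caustic do not enter. An external convergence and shear may also be added to $\psi$ in (\ref{eq:conv}), because a quadratic potential changes only $L$ in (\ref{eq:phase}).

For a small telescope, $\Ir$ reduces to the formula used in lens modelling. If $P$ vanishes for $|p|>d_0$, then $\|k(\cdot\pm h)-k\|_2\le|q|d_0/2$, and so $\|C_h-|k|^2\|_1\le|q|d_0$. For the Gaussian source, at every $\theta$,
\begin{equation}
 \label{eq:small}
\fl\quad \left|\Ir-|k|^2*(S\circ L)\right|\le d_0\int d^2q\,|q||\tilde S|
 =\sqrt{\frac\pi2}\,\frac{d_0}{\sigma}\,\max S .
\end{equation}

For a large telescope, the aperture can take the place of the source size. Let $P=\sqrt{G_a}$. Gaussian integration gives $W(u,p)=G_b(u+sp)G_a(p)$ with $b=1/(2wa)$. We may also include a detector response by convolving both images with $G_\varepsilon$, $\varepsilon\ge0$. This replaces $C_h$ by $C_h*G_\varepsilon$ in the formulas above, and changes $b$ to
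\[
 b^2=(2wa)^{-2}+\varepsilon^2 .
\]
At fixed $u$, $W$ is a Gaussian in $p$ with variance $a_c^2=a^2b^2/(b^2+s^2a^2)$. Hence $\|C_h\|_1=e^{-a_c^2q^2/2}$, and (\ref{eq:general}) becomes
\begin{equation}
 \label{eq:gauss}
 \|I-\Ir\|_1\le\frac{M}{w\ell^4},\qquad \ell^2=\sigma^2+\frac{a^2b^2}{b^2+s^2a^2}.
\end{equation}
This includes a point source, $\sigma=0$. Its error is $O(1/w)$ for any focus if $\varepsilon>0$ is fixed, and for $s=0$ even if $\varepsilon=0$. For $s=0$ we have $\ell^2=\sigma^2+a^2$ and
\begin{equation}
 \label{eq:gaussray}
 \Ir(\theta)=\int d^2x\,G_b(\theta-x)\,G_\ell(L(x)-y_0).
\end{equation}
The total fluxes of $I$ and $\Ir$ are then the magnifications of a Gaussian source of width $\ell$ in wave optics and in geometric optics,
\begin{equation}
\fl\quad \mu=\int d^2y\,G_\ell(y-y_0)|F(y)|^2,\qquad \mr=\int d^2x\,G_\ell(L(x)-y_0).
\end{equation}
It follows that $|\mu-\mr|\le\|I-\Ir\|_1\le M/(w\ell^4)$.

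\subsection{Optimality of the bound}

For a smooth potential the last term of (\ref{eq:phase}) is $O(w^{-2})$, so one may suspect that (\ref{eq:gauss}) is too weak. We now construct lenses which nearly attain it. We take $s=0$ and $y_0=0$. The quantity $M/(w\ell^4)$ does not depend on the reference mass, and we choose $M_0$ so that $\ell=1$. Integrating the difference of (\ref{eq:I}) and (\ref{eq:Iray}) over $\theta$, we have
\begin{eqnarray}
 &\mu-\mr=\int\frac{d^2q}{4\pi^2}\,e^{-q^2/2}D(q), \label{eq:mudiff}\\
 &D(q)=\int d^2x\left(e^{iw[T_0(x+h)-T_0(x-h)]}-e^{iq\cdot L(x)}\right), \nonumber
\end{eqnarray}
with $w|D(q)|\le\pi Mq^2$. The first phase in $D$ is the average of $q\cdot L$ over the segment from $x-h$ to $x+h$.

Let the lens consist of concentric uniform rings with radii $j=1,\dots,N$ and masses $2j$, so that $M=N(N+1)$. The enclosed mass jumps from $j(j-1)$ to $j(j+1)$ at the $j$th ring. With the radial unit vector $\hat n$, we have $L=\hat n$ just inside each ring and $L=-\hat n$ just outside.

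We fix $q$ and let $w\to\infty$. If $x$ is farther than $|h|$ from all rings, the third derivatives of $\psi$ on the segment are $O((1+|x|)^{-3})$. These points contribute $O(w|h|^3)=O(w^{-2})$ to $D$. Near the $j$th ring we put $x=(j+t/2w)\hat n$ with $|t|\le|q|$, and $v=q\cdot\hat n$. The area element is asymptotically $j\,d\phi\,dt/2w$. The two phases tend to
\[
 -\frac12\left(|t+v|-|t-v|\right)\qquad\mbox{and}\qquad -v\,\mathrm{sgn}\,t .
\]
They agree for $|t|>|v|$. Over $|t|<|v|$, the difference of the exponentials has integral $2\sin|v|-2|v|\cos v$. By bounded convergence and $\sum_j j=M/2$,
\[
 \lim_{w\to\infty}wD(q)=\frac M2\int_0^{2\pi}d\phi\,\left(\sin|v|-|v|\cos v\right).
\]
Dominated convergence in (\ref{eq:mudiff}) now gives
\begin{equation}
 \lim_{w\to\infty}w(\mu-\mr)=\frac{M}{\sqrt{2\pi}}\int_0^\infty dv\,e^{-v^2/2}(\sin v-v\cos v).
\end{equation}
After an integration by parts, the last integral is $2K-1$, where
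\[
 K=\int_0^\infty dv\,e^{-v^2/2}\sin v=1-\frac13+\frac1{15}-\frac1{105}+\cdots>\frac{76}{105}.
\]
Hence $(2K-1)/\sqrt{2\pi}>0.178$. Thus, restoring $\ell$, \emph{for every $N$ and all sufficiently large $w$ these lenses satisfy}
\begin{equation}
 \label{eq:sharp}
 \frac16\,\frac{M}{w\ell^4}<\mu-\mr\le\|I-\Ir\|_1\le\frac{M}{w\ell^4}.
\end{equation}
Taking $a\ll\sigma$ shows that (\ref{eq:main}) is also optimal within a factor of six.

\subsection{Lens equation at finite frequency}

In geometric optics the image point $\theta$ receives light from the source point $L(\theta)$. In wave optics it receives light from the distribution $|A_y(\theta)|^2$. We define the centroid $y_c$ of this distribution by
\begin{equation}
\fl\quad \hat n\cdot y_c(\theta)=\lim_{t\to0}\int d^2y\,\frac{\sin(t\,\hat n\cdot y)}{t}|A_y(\theta)|^2
 =\lim_{t\to0}\frac{\mathrm{Im}\,\chi(\theta,t\hat n)}{t}
\end{equation}
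for every unit vector $\hat n$. This is the ordinary mean when the latter converges absolutely. The regularization allows for the slowly decreasing wings of a sharp aperture.

We assume that $P$ is even and integrable. Then $k$ is bounded and uniformly continuous, and $C_h\to|k|^2$ both uniformly and in $L^1$ as $h\to0$. Let $\chi_0$ be the value of $\chi$ without the lens. In that case $F=1$, and (\ref{eq:A}) is even in $y-\theta$. So $\chi_0$ is $e^{iq\cdot\theta}$ times a real continuous function equal to one at $q=0$, and $\mathrm{Im}\,\chi_0(\theta,t\hat n)/t\to\hat n\cdot\theta$. Since $C_h$ is bounded, (\ref{eq:phase}) and (\ref{eq:gbound}) give
\[
 \chi-\chi_0=\int d^2x\,C_h(\theta-x)e^{iq\cdot x}\left(e^{-iq\cdot\al(x)}-1\right)+O(q^2).
\]
We put $q=t\hat n$ and divide by $t$. The bracket divided by $t$ is bounded in modulus by $|\al|\in L^1+L^\infty$. We may therefore replace $C_h$ by $|k|^2$ in the limit, and dominated convergence gives $-i\hat n\cdot(|k|^2*\al)(\theta)$. Thus, \emph{at every frequency and for every focus,}
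\begin{equation}
 \label{eq:exactlens}
 y_c(\theta)=\theta-(|k|^2*\al)(\theta).
\end{equation}
This is the lens equation for the mass distribution $|k|^2*m$. For the centroid, the only effect of diffraction is to blur the mass with the point spread function. The mechanism is the familiar relation between a centroid and a mean phase gradient, which J.~Heyl~\cite{Heyl} used on the observer plane for unresolved microlensing. Here it is applied on the lens plane, to each point of a resolved image.

As an example, take a unit point mass and a circular aperture of radius $d_0$ with $s=0$. Then $|k(u)|^2=J_1^2(wd_0|u|)/(\pi u^2)$. The enclosed mass is given by Rayleigh's formula for the encircled energy~\cite{BW}, and
\begin{equation}
 y_c(\theta)=\theta-\frac{\theta}{\theta^2}\left[1-J_0^2(wd_0|\theta|)-J_1^2(wd_0|\theta|)\right].
\end{equation}

\subsection{Image of a point source with a circular aperture}

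We now consider the system of~\cite{Nambu}: a point source at $y$, with $P=1/(\sqrt\pi d_0)$ for $|p|\le d_0$ and $P=0$ otherwise. The integral in (\ref{eq:general}) diverges in this case, and the rim needs separate treatment. We assume that the rays which hit the rim carry no flux,
\begin{equation}
 \label{eq:rim}
 \mathrm{area}\{x:|L(x)-y|=d_0\}=0 .
\end{equation}
These sets are disjoint for different $d_0$, so for any lens and source (\ref{eq:rim}) excludes at most countably many radii. For finitely many point masses it excludes none, because $|L-y|^2$ is real analytic away from the masses and is not constant.

We first take $s=0$ and compare $A_y$ with
\[
 B_y(\theta)=e^{iwT_y(\theta)}P(L(\theta)-y).
\]
Equation (\ref{eq:conv}) and the inversion formula for $k$ give
\begin{eqnarray}
\fl\quad &e^{-iwT_y(\theta)}(A_y-B_y)=\frac{w}{2\pi}\int d^2u\,k(u)\,e^{-iwu\cdot(L(\theta)-y)}
 \left(e^{iwV(\theta,u)}-1\right), \label{eq:AB}\\
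\fl\quad &V(\theta,u)=T_0(\theta-u)-T_0(\theta)+u\cdot L(\theta). \nonumber
\end{eqnarray}
Suppose for the moment that $P$ is smooth with compact support. Its normalization is irrelevant here. Since $\nabla T_0$ is locally integrable, $wV(\theta,z/w)\to0$ locally in $L^1(d^2\theta)$ for each $z$. The function $k(z/w)/w$ is integrable and independent of $w$. Substituting $u=z/w$, we see that (\ref{eq:AB}) tends to zero locally in $L^1$. This step is the argument for rough phases in~\cite{LP}. As $|B_y|$ is a fixed bounded function of bounded support, $\int A_y\overline{B_y}\to\|B_y\|_2^2$. Moreover, $\|C_h\|_1$ is independent of $w$ at fixed $q$, and $\int d^2u\,W(u,p)=|P(p)|^2$. So (\ref{eq:general}) gives
\begin{equation}
 \label{eq:norm}
 \|A_y\|_2^2=\|B_y\|_2^2+O(M/w).
\end{equation}
These two facts imply $\|A_y-B_y\|_2\to0$.

For the circular aperture, we choose smooth functions $P'$ and $Q$ of compact support with $|P-P'|\le Q\le\max P$, and with $Q$ supported within a distance $\delta$ of the rim. We apply (\ref{eq:flux}) to $P-P'$ and (\ref{eq:norm}) to $Q$. In the limit $w\to\infty$, the contributions of $P-P'$ to $A_y$ and to $B_y$ then have squared norms at most $\int d^2x\,Q^2(L(x)-y)$. By (\ref{eq:rim}), this tends to zero with $\delta$. Thus
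\begin{equation}
 \label{eq:strong}
 \lim_{w\to\infty}\|A_y-B_y\|_2=0\qquad(s=0).
\end{equation}
The intensity converges in $L^1$ to $|P(L(\theta)-y)|^2$, without any averaging over fringes. The image of the point source becomes the ray-traced image of a uniform disk of radius $d_0$, also when the source lies on a caustic.

A change of focus multiplies the integrand of (\ref{eq:A}) by $e^{iwsp^2/2}$. Indicating $s$ by a superscript, we have
\[
\fl\quad \int d^2\theta\,|A^{(s)}_y(\theta)|^2e^{iq\cdot\theta}
 =\int d^2x\,A^{(0)}_y(x-sh)\overline{A^{(0)}_y(x+sh)}\,e^{iq\cdot x},
\]
as is seen by writing both sides as integrals over $p$. By (\ref{eq:strong}), we may replace $A^{(0)}_y$ by $B_y$ as $w\to\infty$. Translations are continuous in $L^2$, and the phase difference tends to $-sq\cdot(L-y)$ in $L^1$ by (\ref{eq:phase}) and (\ref{eq:gbound}). So the right hand side converges for each $q$. L\'evy's continuity theorem then gives the weak limit
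\begin{equation}
 \label{eq:weak}
\fl\quad |A^{(s)}_y(\theta)|^2\longrightarrow\frac{1}{\pi d_0^2}\int_{|L(x)-y|\le d_0}d^2x\;
 \delta^2\left[\theta-x+s(L(x)-y)\right].
\end{equation}
The point images of~\cite{Nambu} are recovered by letting $d_0\to0$ afterwards, when the images are finite in number and nondegenerate.

For example, take a unit point mass with $y=0$ and $s=1$. The rays which enter the telescope have $r_-\le|x|\le r_+$, where $r_\pm=\sqrt{1+d_0^2/4}\pm d_0/2$, and they arrive at $\theta=x/x^2$. The limiting Einstein ring is the annulus $r_-\le|\theta|\le r_+$, with intensity $1/(\pi d_0^2|\theta|^4)$. Its width remains $d_0$ at infinite frequency. The flux of the central bright spot found in~\cite{Nambu} tends to zero.

There is also a uniform rate in (\ref{eq:strong}) after integration over source positions. Since $V$ does not depend on $y$, the Plancherel theorem applied to (\ref{eq:AB}) gives
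\begin{equation}
 \label{eq:planch}
 \int d^2y\,|A_y-B_y|^2=\int d^2u\,|k(u)|^2\,|e^{iwV(\theta,u)}-1|^2 .
\end{equation}
Regarding $x$ and $u$ as complex numbers, we have $V=|u|^2/2-\gamma_u*m$ with $\gamma_u(x)=\mathrm{Re}[\ln(1-u/x)+u/x]$. This kernel is the sum of $-\mathrm{Re}(u^2/2x^2)$ restricted to $|x|>|u|$ and a function with $L^1$ norm $c|u|^2$. Here and below, $c$ denotes numerical constants.

We use the Calder\'on--Zygmund theorem~\cite{Stein}: the convolution of $f\in L^1$ with the complex kernel $x^{-2}$, restricted to $|x|>\epsilon$, exceeds $\lambda$ in modulus on an area at most $c\|f\|_1/\lambda$, uniformly in $\epsilon$. It extends to finite measures by smoothing, because the restricted kernel is square integrable. With the Chebyshev inequality for the integrable part, it gives $\mathrm{area}\{|\gamma_u*m|>\lambda\}\le cM|u|^2/\lambda$. Integration over $\lambda$ yields $\int d^2\theta\min(1,w^2|\gamma_u*m|^2)\le cMw|u|^2$. For a detector region $\Omega$ of finite area $|\Omega|$, it follows that
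\[
 \int_\Omega d^2\theta\,|e^{iwV}-1|^2\le c\min\left(|\Omega|,\,(|\Omega|+M)w|u|^2\right).
\]
Inserting this and $|k(u)|^2\le c/(wd_0|u|^3)$ into (\ref{eq:planch}), we obtain for every lens
\begin{equation}
 \label{eq:hardrate}
 \frac1{|\Omega|}\int_\Omega d^2\theta\int d^2y\,|A_y-B_y|^2\le c\,\sqrt{\frac{1+M/|\Omega|}{wd_0^2}} .
\end{equation}
The power of $wd_0^2$ is optimal. For $m=0$, the large argument form of $J_1$ shows that (\ref{eq:planch}) is asymptotic to $2/\sqrt{\pi wd_0^2}$.

\subsection{Image formation by a field of stars}

Finally we consider stars of mass $m_*$, distributed as a Poisson process of density $n$ in the disk $|x|\le R$. The optical depth $\kappa_*=\pi nm_*$ is arbitrary. The distribution of ray deflections for this lens was obtained by N.~Katz, S.~Balbus and B.~Paczy\'nski~\cite{KBP}, and wave scattering by stars has been studied in~\cite{Macquart,ZS}. We relate the mean images in the two descriptions directly.

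We write (\ref{eq:g}) as $g_h=\tau_1-\tau_0$, where $\tau_1$ is the logarithm and $\tau_0=2h\cdot x/x^2$, and put $\beta=wm_*$. By Campbell's formula for a Poisson process, the phase factors in (\ref{eq:chi}) and (\ref{eq:Iray}) have averages $e^{iq\cdot x+Z_1}$ and $e^{iq\cdot x+Z_0}$, where
\[
 Z_j=n\int_{|x'|\le R}d^2x'\left(e^{-i\beta\tau_j(x-x')}-1\right),\qquad \mathrm{Re}\,Z_j\le0 .
\]
Each exponent diverges logarithmically as $R\to\infty$. By (\ref{eq:gbound}), their difference converges absolutely to
\[
 J=n\int d^2x\,(\cos\beta\tau_1-\cos\beta\tau_0).
\]
The imaginary part vanishes because $\tau_0$ and $\tau_1$ are odd.

The set $|\tau_1|>t$ consists of two Apollonius disks of radius $|h|/\sinh t$. The set $|\tau_0|>t$ consists of two disks of radius $|h|/t$. In $J$ we replace each $\cos\beta\tau$ by
\[
 \cos(\beta\max(|\tau|,\epsilon))-\cos\beta\epsilon=-\beta\int_{\epsilon<t<|\tau|}dt\,\sin\beta t
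\]
and integrate over $x$ first. The modified integrand is bounded by $\beta|g_h|$, so we may let $\epsilon\to0$. The result is $J=\sigma_*^2q^2/2$, with
\begin{eqnarray}
 \sigma_*^2&=\frac{\kappa_*}{w}\int_0^\infty dt\,\sin\beta t\left(\frac1{t^2}-\frac1{\sinh^2t}\right) \nonumber\\
 &=\kappa_*m_*\left[\mathrm{Re}\,\Psi\left(1+\frac{iwm_*}{2}\right)-\ln\frac{wm_*}{2}\right], \label{eq:sigma}
\end{eqnarray}
where $\Psi=\Gamma'/\Gamma$. The second line follows from an integration by parts and Binet's formula
\[
 \Psi(1+z)=\ln z+\int_0^\infty dt\,e^{-zt}\left(\frac1t-\frac1{e^t-1}\right)
\]
in the limit $z\to i\beta/2$. The bracket in the first line of (\ref{eq:sigma}) decreases to zero, because $\sinh^3t>t^3\cosh t$. Hence $\sigma_*^2>0$. The function in the second line is known from Bloch's theory of stopping power~\cite{Bloch}, and a closely related integral gives the Coulomb correction in Moli\`ere's theory of multiple scattering~\cite{KVT}.

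At finite $R$ and for $|x|<R$, (\ref{eq:gbound}) gives
\begin{equation}
\fl\quad \left|Z_1-Z_0-\frac{\sigma_*^2q^2}{2}\right|\le n\beta\int_{|x'|>R}d^2x'\,|g_h(x-x')|
 \le\frac{\kappa_*|q|^3}{2w^2(R-|x|)} .
\end{equation}
The first inequality holds for all $x$. Multiplying $\tilde S$ by $e^{-\sigma_*^2q^2/2}$ is the same as convolving $S$ with $G_{\sigma_*}$. Also $|e^z-e^{z'}|\le|z-z'|$ in the left half plane. Thus, with the source indicated in square brackets, \emph{the ensemble averages satisfy}
\begin{equation}
 \label{eq:stars}
\fl\quad \left|\langle I[S*G_{\sigma_*}]\rangle(\theta)-\langle \Ir[S]\rangle(\theta)\right|
 \le\frac{\kappa_*}{\pi}\int_{|x|>R}d^2x\,\mathcal{E}(\theta-x),
\end{equation}
where $\mathcal{E}$ is the kernel (\ref{eq:local}) for $S$. The right hand side comes only from the region outside the star field. For a Gaussian source and a circular or Gaussian pupil it is $O(1/R)$ at fixed $\theta$, by (\ref{eq:gbound}) and $\int_{|u|>R}d^2u\,|k|^2=O(1/R)$.

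Apart from this edge term, the mean ray-traced image equals the mean wave optical image of a source blurred by a Gaussian of variance $\sigma_*^2$. Ray tracing therefore overestimates the scattering, at every frequency and optical depth. The excess variance is approximately $\pi n/(3w^2)$ for $wm_*\gg1$ and $\kappa_*m_*\ln[1/(wm_*)]$ for $wm_*\ll1$.

\section{Summary}

We compared wave optical and ray-traced images for a thin lens with an arbitrary mass distribution. Their difference is bounded at each point by a blurred mass map. For a Gaussian source its integral is at most $M/(w\sigma^4)$, and concentric rings attain this value within a factor of six. The bound extends to a point source observed with a Gaussian aperture. For a point source and a circular aperture, we obtained the high frequency image (\ref{eq:weak}) on and off caustics. Two relations hold at all frequencies: the lens equation (\ref{eq:exactlens}) for the centroid, and the relation (\ref{eq:stars}) between mean images behind a field of stars.

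In physical units the bound (\ref{eq:main}) is $(\theta_E/\theta_s)^4/(4M_{\mathrm{tot}}\omega)$, where $\theta_E$ is the Einstein angle of the total mass $M_{\mathrm{tot}}$ and $\theta_s$ is the angular width of the source. Consider a galaxy with $M_{\mathrm{tot}}=10^{11}M_\odot$ and $\theta_E=1''$, and a source with $\theta_s=1$~mas observed at 5~GHz. The bound is then below $2\times10^{-5}$ of the unlensed flux. No arrangement of stars or dark matter in the lens plane can produce a larger wave effect in this image.

The bound describes the worst case, and particular lenses can have much smaller errors. It gives little information when $w\ell^4\lesssim M$, which includes a point source seen through an aperture smaller than the Fresnel scale. For a point source and a sharp aperture, we proved a rate only after integration over source positions. All results assume scalar waves and a single lens plane. For several planes, the brightness distribution behind the first plane is no longer smooth, so (\ref{eq:general}) cannot simply be iterated. Whether a bound depending only on the masses and distances holds in that case remains open.

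\end{document}
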